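\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}\newcommand{\tf}{\mathfrak t}\newcommand{\g}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\Pa}{\mathbf{Pa}}\newcommand{\PaB}{\mathbf{PaB}}\newcommand{\PaCD}{\mathbf{PaCD}}
\newcommand{\Ass}{\mathrm{Ass}}\newcommand{\Ell}{\mathrm{Ell}}\newcommand{\Spl}{\mathrm{Spl}}
\newcommand{\GRT}{\mathrm{GRT}}\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\gr}{\mathrm{gr}}\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\Conf}{\mathrm{Conf}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

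\title[Ellipsitomic associators at every level]{Ellipsitomic associators at every level, and associators for finite group actions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every elliptic associator, over any $\Q$-algebra, extends to a compatible system of ellipsitomic associators of all levels. In particular every Drinfeld associator extends, and rational ellipsitomic associators exist. We also define associators for a finite group acting on an oriented surface of finite type. We show that they exist over $\Q$, and we determine exactly which Drinfeld associators extend to them.
\end{abstract}

\maketitle

\section*{Introduction}

A Drinfeld associator is an isomorphism between two operads in prounipotent groupoids, those of parenthesized braids and of parenthesized chord diagrams \cite{Dr,Fr}. Drinfeld obtained a complex one from the Knizhnik--Zamolodchikov (KZ) equation, and deduced that rational ones exist. In genus one, each of the two operads comes with a module. Enriquez \cite{En2} defined the corresponding elliptic associators and showed, building on \cite{CEE}, that every Drinfeld associator extends to an elliptic one.

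Calaque and Gonzalez \cite{CG} twisted these modules by a covering of the torus with group $\Gamma=\Z/M\Z\times\Z/N\Z$. Their main theorem says that the resulting set $\Ell^\Gamma(\C)$ of \emph{ellipsitomic associators} is non-empty. Their examples come from the connection of \cite{CG0}, and all lie over the KZ associator. They indicate that Drinfeld's rationality argument should carry over, and postpone the details. They also propose to study associators for any finite group acting on an oriented surface.

This paper has two goals.
\begin{itemize}
\item[(a)] We show that nothing obstructs raising the level of an elliptic or ellipsitomic associator, over any $\Q$-algebra.
\item[(b)] We solve the existence problem for finite group actions on surfaces. Here an obstruction does occur, and we identify it.
\end{itemize}
The table compares this with the earlier results known to us.

\begin{center}\small
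\begin{tabular}{|c|p{2.4cm}|p{3.7cm}|p{4cm}|}
\hline
genus & group & earlier work & this paper\\ \hline
$0$ & finite in $PSU_2$ & cyclic groups, over $\Q$ \cite{En1}; flat connection \cite{Ma1} & every Drinfeld associator extends\\ \hline
$1$ & $\Z/M\Z\times\Z/N\Z$, by translations & existence over $\C$ \cite{CG} & every elliptic associator extends\\ \hline
$>1$ & trivial & existence over $\C$ \cite{Ta}; homotopical variant \cite{CIW} & every Drinfeld associator extends\\ \hline
$\geq1$ & arbitrary & Malcev Lie algebras \cite{Ma2} & existence over $\Q$; exact criterion for extension\\ \hline
\end{tabular}
\end{center}
For the trivial group, see also the work of Brochier announced in \cite{CR}.

We use weights in place of an explicit connection. That weights give formality is a familiar principle; see \cite{Pe,CH} for operads. Our use of splittings of the weight filtration is close to Hain's in \cite{Ha2}, and the comparison of the KZ associator with its complex conjugate is due to Drinfeld \cite{Dr}. To reach \emph{every} Drinfeld associator we use the Deligne--Drinfeld conjecture, recently proved by OpenAI \cite{OAI} and reproved by Willwacher \cite{Wi}. The existence of rational associators does not depend on it.

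\subsection*{Description of the paper}
Section 1 contains the background. Section 2 defines associators for a finite group $G$ acting freely on $Y=S-Z$, where $S$ is a closed oriented surface and $Z$ is finite. Section 3 puts mixed Hodge structures on the relevant module of braids and computes its weight graded. Section 4 proves the following.

\begin{theorem*}[Theorem \ref{thm:surf}]
Assume that $Y$ is not simply connected, and let $\kk$ be a $\Q$-algebra. A Drinfeld $\kk$-associator $(\mu,\varphi)$ extends to a $(Y,G)$-associator if and only if some $G$-equivariant automorphism of $H_1(S,\kk)$ multiplies the intersection form by $\mu$. In particular, $(Y,G)$-associators exist over $\Q$.
\end{theorem*}

Section 5 returns to the torus. There we construct a transfer from one level to a higher one, and obtain the following.

\begin{theorem*}[Theorem \ref{thm:ell}]
Let $\Gamma'=\Z/M'\Z\times\Z/N'\Z$ with $M'\mid M$ and $N'\mid N$. For every $\Q$-algebra $\kk$, the maps
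\[
\Ell^\Gamma(\kk)\longrightarrow\Ell^{\Gamma'}(\kk)\longrightarrow\Ass(\kk)
\]
are surjective, with sections natural in $\kk$. Every elliptic or ellipsitomic associator belongs to a compatible system of associators of all levels.
\end{theorem*}

\section{Background material on associators and Hodge theory}

Throughout, $\kk$ is a commutative $\Q$-algebra, paths are composed from left to right, and meridians are oriented counterclockwise.

\subsection{Drinfeld associators}

We refer to \cite{Fr} and \cite[Chapters 1--2]{CG} for operads and their modules. Let $\Pa(I)$ be the set of planar binary trees with set of leaves $I$. The operad $\PaB$ is the fundamental groupoid, based at $\Pa$, of the compactified configuration spaces of the plane. The operad $\PaCD(\kk)$ has the same objects, and each of its Hom-sets in arity $I$ is $\exp\hat\tf_I(\kk)$, where $\tf_I$ is the Kohno--Drinfeld Lie algebra. Composing with the empty tree deletes a point.

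A Drinfeld associator is an operad isomorphism $\widehat\PaB(\kk)\to\PaCD(\kk)$ that is the identity on objects. It sends the positive full turn of two points to $e^{\mu t_{12}}$, and the straight path $(12)3\to1(23)$ to $\varphi(t_{12},t_{23})$. The pair $(\mu,\varphi)$ determines it. We write $\Ass(\kk)$ for the set of associators, and $\Ass_1(\kk)$ for those with $\mu=1$.

The scheme $\Ass_1$ is a torsor under the prounipotent group $\GRT_1$ of automorphisms of $\PaCD$ that fix the objects and $t_{12}$. Elements of $\GRT_1$ are given by series $\Psi(x,y)$. Both the action and the group law are
\[
\varphi*\Psi=\varphi(x,\Psi y\Psi^{-1})\,\Psi .
\]
All these series equal $1$ at $y=0$. Hence the coefficient $c_n$ of $x^{n-1}y$ satisfies
\begin{equation}\label{eq:add}
c_n(\varphi*\Psi)=c_n(\varphi)+c_n(\Psi).
\end{equation}

\begin{theorem}[\cite{OAI,Wi}; see also \cite{Br}]\label{thm:DD}
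The Lie algebra $\grt_1$ of $\GRT_1$ is the degree completion of a free Lie algebra with one generator in each odd degree $n\geq3$.
\end{theorem}

\subsection{Corners and unipotent variations}

Let $X$ be a smooth connected quasi-projective complex variety. A \emph{corner} of $X$ is a centred chart $(s,q)=(s_1,\dots,s_a,q_1,\dots,q_b)$ of a smooth projective compactification with simple normal crossing boundary, in which the boundary is $q_1\cdots q_b=0$. We identify the corner with the base point $s=0$, $q_j=0^+$ of the real oriented blow-up. This is a tangential base point in the sense of \cite{De}. Ordinary points are the case $b=0$.

Let $V$ be a graded-polarizable variation of mixed $\Q$-Hodge structure on $X$ with $\gr^WV$ constant. Near a corner its period map is
\[
F(s,q)=\exp\Big(\sum_j\frac{\log q_j}{2\pi i}N_j\Big)\psi(s,q),
\]
where the $N_j$ are the commuting logarithms of the local monodromies and $\psi$ is single-valued. One calls $V$ \emph{good} if, at every corner, $N_jW_m\subset W_{m-2}$ and $\psi$ extends holomorphically across $q_1\cdots q_b=0$, still inducing the constant filtration on $\gr^W$. It is enough to check this on one compactification, and goodness is stable under algebraic pull-back \cite{HZ}. The filtrations $W$ and $\psi(0,0)$ define the limit mixed Hodge structure $V_c$ at the corner $c$. The functor $V\mapsto V_c$ is a tensor functor.

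Let $P_X(c,c')=\varprojlim P^r_X(c,c')$ be the $\Q$-span of the homotopy classes of paths from $c$ to $c'$, completed with respect to the powers $J^r$ of the augmentation ideal.

\begin{theorem}[Hain \cite{Ha1}, Hain--Zucker \cite{HZ}]\label{thm:HZ}
The spaces $P^r_X(x,y)$ form a good variation on $X\times X$. Composition of paths and the coproduct are morphisms of variations. One has $W_{-1}=J$, and $J/J^2$ is $H_1(X,\Q)$ with Deligne's mixed Hodge structure. For every good $V$, the parallel transport $P_X(x,y)\otimes V_x\to V_y$ is a morphism of variations.
\end{theorem}

Passing to limits, the same statements hold for the $P_X(c,c')$ when $c,c'$ are corners.

\subsection{Hodge maps}

Consider varieties $X,X'$ with chosen corners, and a continuous map $\phi$ from $X'$ to $X$ (or between their real blow-ups) that respects the corresponding base points. We call $\phi$ a \emph{Hodge map} if the following holds. For every good $V$ on $X$, the filtered local system $\phi^*(V,W)$ underlies a good variation whose limit at each chosen corner $c'$ is $V_{\phi(c')}$.

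\begin{lemma}\label{lem:hodge}
A Hodge map induces morphisms of mixed Hodge structures $P_{X'}(c_1',c_2')\to P_X(c_1,c_2)$, where $c_i=\phi(c_i')$.
\end{lemma}
\begin{proof}
Take $V=P^r_X(x,-)$. Transport in $\phi^*V$ is a morphism $P_{X'}(c'_1,c'_2)\to\mathrm{Hom}(V_{c_1},V_{c_2})$. It is the composite of $\phi_*$ with the injective morphism $P^r_X(c_1,c_2)\to\mathrm{Hom}(V_{c_1},V_{c_2})$. Since morphisms are strict, $\phi_*$ is a morphism.
\end{proof}

Let $D$ be a boundary component of $X$. Let $L_D^\times$ be the complement of the zero section in its normal bundle, restricted to the points of $D$ lying on no other component. A tubular neighbourhood gives a map $L_D^\times\to X$, canonical up to homotopy. A chart in which $D=\{q_1=0\}$ gives coordinates $(s,q)$ on $L_D^\times$, with $q_1\in\C^\times$.

\begin{lemma}\label{lem:types}
The following are Hodge maps.
\begin{itemize}
\item[(a)] An algebraic morphism $X'\to X$ that has the following form at each chosen corner. The $s_i$ pull back to holomorphic functions vanishing at the origin. Each $q_j$ pulls back to $h_j\prod_l(q'_l)^{m_{jl}}$, where $h_j$ is holomorphic, $h_j(0)=1$, and the $m_{jl}\geq0$ are not all zero.
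\item[(b)] A composite $X'\to L_D^\times\to X$, where the first map is algebraic and has the form in \textup{(a)}, except that the exponents $m_{1l}$ may be arbitrary integers.
\end{itemize}
\end{lemma}
\begin{proof}
In case (a), the pull-back of $V$ has $\psi'=\exp(\sum_j\frac{\log h_j}{2\pi i}N_j)\,\psi\circ\phi$, so $\psi'(0)=\psi(0)$.

In case (b), put the following filtration on the local system induced on $L_D^\times$:
\[
\lim_{\epsilon\to0^+}\exp\Big(-\frac{\log\epsilon}{2\pi i}N_1\Big)F(s,\epsilon q_1,q_2,\dots)
=\exp\Big(\sum_j\frac{\log q_j}{2\pi i}N_j\Big)\psi|_{q_1=0}.
\]
This is Deligne's specialization \cite[\S15]{De}. A change of chart moves the point defined by a given normal vector by $O(\epsilon)$ in the coordinates $(s,\log q_1,q_2,\dots)$, so the limit is independent of the chart. It satisfies Griffiths transversality, being a locally uniform limit of maps that do. Compactify $L_D^\times$ as a $\mathbb P^1$-bundle over $D$. The map $\psi|_{q_1=0}$ is holomorphic and independent of $q_1$, so the variation is good, including along $q_1=\infty$. The computation in (a) now applies, and for the same reason it needs no condition on the $m_{1l}$.
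\end{proof}

Applying these lemmas to the two projections shows that the isomorphism $P_{X\times X'}\simeq P_X\hat\otimes P_{X'}$ respects mixed Hodge structures.

\subsection{Splittings of the weight filtration}

Let $\mathcal T$ be the Tannakian category generated by the countably many mixed Hodge structures that occur below. Let $\Spl(\kk)$ be the set of filtered isomorphisms
\[
\sigma:V\otimes\kk\longrightarrow\gr^WV\otimes\kk\qquad(V\in\mathcal T)
\]
that are natural, compatible with tensor products, and induce the identity on $\gr^W$. Deligne's bigrading gives a point $\sigma_{\rm Del}\in\Spl(\C)$. Hence the $\Q$-scheme $\Spl$ is a torsor under the prounipotent group $U$ of tensor automorphisms $\gamma$ of the functor $\gr^W$ such that $\gamma-1$ strictly lowers weights. The action of $\mathbb G_m$ defining the grading normalizes $U$.

Write $\mathcal T$ as an increasing union of singly generated subcategories. Then $\Spl$ is the limit of a tower of torsors under unipotent algebraic groups, with surjective transition morphisms. Such torsors are trivial over $\Q$, and such morphisms are onto on $\Q$-points. Therefore $\Spl(\Q)\neq\emptyset$.

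\section{Modules associated with orbit configuration spaces}

Let $G$ be a finite group of automorphisms of a closed connected Riemann surface $S$. Every orientation-preserving finite group action is of this form for some complex structure. Let $Z\subset S$ be a finite $G$-stable set containing all points with non-trivial stabilizer, and let $Y=S-Z$. We assume that $Y$ is not simply connected. This excludes only the plane and the sphere, both with $G$ trivial.

\subsection{The module of parenthesized braids on $Y$}

Let $T^\times Y$ be the space of non-zero tangent vectors, and set
\[
X_I=\{(p_i,\xi_i)_{i\in I}\in(T^\times Y)^I\mid p_i\notin Gp_j\text{ for }i\neq j\}.
\]
This is a $G^I$-covering of the framed configuration space of $Y/G$. Let $\overline X_I$ be the corresponding covering of the Axelrod--Singer--Fulton--MacPherson partial compactification, in which points may collide.

The $\overline X_I$ form a module over the compactified configuration spaces of the plane. The composition $\circ_k$ replaces $p_k$ by an infinitesimal configuration, placed in $T_{p_k}Y$ by means of $\xi_k$. Every new point receives the vector $\xi_k$.

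Fix $o\in Y$, and a local coordinate $u$ on $Y/G$ centred at the image of $o$. A pair $(\mathbf g,\tau)\in G^I\times\Pa(I)$ defines a point of $\overline X_I$: insert $\tau$ at $(o,\partial_u)$, then translate the $i$-th point by $g_i$. Let $\PaB_Y^G(I)$ be the fundamental groupoid of $\overline X_I$ based at these points. This defines a $\PaB$-module, with an action of $G^I$ in arity $I$.

\subsection{The module of parenthesized chord diagrams on $Y$}

Let $H=H_1(S,\Q)$. To match the signs of \cite{CG}, let $\langle\,,\rangle$ be the opposite of the intersection form. Choose a symplectic basis with $\langle x^a,y^a\rangle=1$.

The graded Lie algebra $\tf^G_{Y,I}$ has generators $v_i$ of degree $1$, depending linearly on $v\in H$, and generators $t_{ij}^g=t_{ji}^{g^{-1}}$, $r_i^z$, $f_i$ of degree $2$. Here $g\in G$, $z\in Z$, and $i\neq j$ lie in $I$. The relations, for distinct $i,j,k,l$, are:
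\begin{itemize}
\item[(R1)] $f_i$ is central; $t_{ij}^g$ commutes with $v_k$, $r_k^z$ and $t_{kl}^h$; and $[r_i^z,v_j]=0$;
\item[(R2)] $[v_i,w_j]=\sum_g\langle v,gw\rangle\,t_{ij}^g$;
\item[(R3)] $\sum_a[x^a_i,y^a_i]+\sum_{j\neq i}\sum_gt_{ij}^g+\sum_zr_i^z+\chi(S)f_i=0$;
\item[(R4)] $[t_{ij}^g,(gv)_i+v_j]=0$ and $[t_{ij}^g,t_{ik}^{gh}+t_{jk}^h]=0$;
\item[(R5)] for $z,z'\in Z$, the sum $r_i^z+r_j^{z'}+\sum_{g:\,gz'=z}t_{ij}^g$ commutes with each of its terms.
\end{itemize}
Special cases appear in \cite{Be,En1,Ma1,CG0,Go}. The group $G^I$ fixes the $f_i$ and acts by
\[
v_i\mapsto(g_iv)_i,\qquad t_{ij}^h\mapsto t_{ij}^{g_ihg_j^{-1}},\qquad r_i^z\mapsto r_i^{g_iz}.
\]

The composition $\circ_k:\tf^G_{Y,I}\oplus\tf_J\to\tf^G_{Y,J\sqcup I-\{k\}}$ sends $t_{ab}\in\tf_J$ to $t_{ab}^1$ and keeps the generators not involving $k$. On the others it is
\begin{equation}\label{eq:comp}
\begin{aligned}
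v_k&\mapsto\sum_av_a, & f_k&\mapsto\sum_af_a+\sum_{\{a,b\}}t_{ab}^1,\\
t_{kj}^g&\mapsto\sum_at_{aj}^g, & r_k^z&\mapsto\sum_ar_a^z+\sum_{\{a,b\}}\sum_{h\in G_z-\{1\}}t_{ab}^h.
\end{aligned}
\end{equation}
Here $a\neq b$ run through $J$, and $G_z$ is the stabilizer of $z$. Proposition \ref{prop:gr} will show that these formulas define a module.

Let $\PaCD_Y^G(\kk)$ be the $\PaCD(\kk)$-module with the same objects as $\PaB^G_Y$, all of whose Hom-sets in arity $I$ are $\exp\hat\tf^G_{Y,I}(\kk)$. The group $G^I$ acts on both objects and arrows.

\subsection{Associators on $Y$}

\begin{definition}\label{def:ass}
A \emph{$(Y,G)$-associator} extending $(\mu,\varphi)\in\Ass(\kk)$ is an isomorphism of modules
\[
\Xi:\widehat\PaB{}^G_Y(\kk)\longrightarrow\PaCD^G_Y(\kk)
\]
over $(\mu,\varphi)$ that is the identity on objects and is $G^I$-equivariant in arity $I$. We also require that $\Xi$ send the full rotation of $\xi_i$ to $e^{\mu f_i}$ and, in arity one, a meridian of $z\in Z$ to a conjugate of $e^{\mu r^z}$.
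\end{definition}

The condition on rotations makes $\Xi$ compatible with the framed operads. For $G=1$ and $Z=\emptyset$ this is the notion of \cite{Go,Ta}, with $t_{ii}=2f_i$ in the notation of \cite{Ta}.

\begin{theorem}\label{thm:surf}
An associator $(\mu,\varphi)\in\Ass(\kk)$ extends to a $(Y,G)$-associator if and only if there is a $G$-equivariant automorphism $\kappa$ of $H\otimes\kk$ with $\langle\kappa v,\kappa w\rangle=\mu\langle v,w\rangle$.
\end{theorem}

\begin{example}
The condition holds whenever $\mu$ is a square. It holds for all $\mu$ if $S$ has genus zero, or if $G$ acts trivially on $H$. It can also fail. Let $G=\Z/4\Z$ act on $\C/\Z[i]$ through multiplication by $i$. The commutant of $G$ in $\mathrm{End}(H)$ is $\Q(i)$, and the multiplier is the norm. So a rational associator extends over $\Q$ exactly when $\mu$ is a sum of two rational squares.
\end{example}

\section{Weights on the module of parenthesized braids}

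\subsection{The structure maps are Hodge maps}

Let $X_I^+$ be the pull-back to $(T^\times Y)^I$ of the algebraic Fulton--MacPherson space \cite{FM} of $Y/G$. It is smooth, the complement of $X_I$ in it is a normal crossing divisor, and its real blow-up is $\overline X_I$. By resolution of singularities, $X_I^+$ is open in a normal crossing compactification of $X_I$.

Fix $(\mathbf g,\tau)$. For $p_i$ near $g_io$, write $u_i=u(p_i)$ and $\xi_i=\exp(\eta_i)\partial_u$. For an internal vertex $e$ of $\tau$, let $d_e=u_b-u_a$, where $a$ and $b$ are the leftmost leaves of the left and right branches at $e$. Put $q_e=d_e$ if $e$ is the root, and $q_e=d_e/d_{e'}$ if $e$ has parent $e'$. Take as coordinates $s$ the $\eta_i$ and the $u$-coordinate of the leftmost leaf of $\tau$. Then $(s,q)$ is a corner of $X_I$ with base point $(\mathbf g,\tau)$.

The same $q_e$ define corners of $C_J=\Conf(\C,J)/\C$, and the fundamental groupoid based at these corners is $\PaB(J)$.

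\begin{proposition}\label{prop:mhs}
All structure maps of the operad $\PaB$ and of the module $\PaB^G_Y$, including the action of $G^I$, induce morphisms of mixed Hodge structures on completed path spaces.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:hodge} it suffices to show that they are Hodge maps. Relabellings and elements of $G^I$ are algebraic and permute the corners.

For any leaves $a,b$ in the left and right branches at $e$, the difference $u_b-u_a$ equals $d_e$ times a unit with value $1$ at the origin. Moreover $d_e$ is the product of $q_e$ and of the $q$-coordinates of all ancestors of $e$. So the deletion of a point has the form in Lemma \ref{lem:types}(a).

Now consider $\circ_k$ with $|J|\geq2$. Let $D$ be the boundary component of $X_{J\sqcup I-\{k\}}$ on which the points indexed by $J$ collide in $Y$. A point of $L_D^\times$ consists of:
\begin{itemize}
\item a configuration $(p_i)_{i\in I}$;
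\item tangent vectors indexed by $J\sqcup I-\{k\}$;
\item a configuration of $J$ in $T_{p_k}Y$, modulo translations.
\end{itemize}
The insertion is therefore the composite of an algebraic morphism $X_I\times C_J\to L_D^\times$ with the tubular neighbourhood map.

Consider the corner attached to $\tau_1\circ_k\tau_2$, and let $e_0$ be the root of $\tau_2$, so that $D=\{q_{e_0}=0\}$. Each $q_e$ with $e\neq e_0$ pulls back to the corresponding coordinate of $X_I$ or $C_J$. The coordinates $s$ pull back to coordinates $s$ of $X_I$. Finally $q_{e_0}$ pulls back to
\[
\exp(\eta_k)\;q_{\mathrm{root}(\tau_2)}\prod_eq_e^{-1},
\]
where $e$ runs through the ancestors of $k$ in $\tau_1$. So Lemma \ref{lem:types}(b) applies. The compositions of $\PaB$ are treated in the same way, with no $s$ and with $\eta_k=0$.
\end{proof}

\subsection{The weight graded module}

Let $\g_I$ be the weight graded of the Malcev Lie algebra of $X_I$. It does not depend on the base point, because inner automorphisms act trivially on $\gr^W$. All paths from $c$ to $c'$ have the same class $1_{cc'}$ in $\gr_0^W$, and
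\[
\gr^WP_{X_I}(c,c')=\mathcal U(\g_I)\,1_{cc'},
\]
where $\mathcal U$ denotes the enveloping algebra. The structure maps preserve the classes $1_{cc'}$.

The following proposition therefore identifies the weight graded of $\widehat\PaB{}^G_Y$ with $\PaCD_Y^G$. Likewise the weight graded of $\widehat\PaB$ is $\PaCD$, by Kohno's theorem \cite{Ko} and the argument of Step 4 below.

\begin{proposition}\label{prop:gr}
There are isomorphisms $\tf^G_{Y,I}\simeq\g_I$, taking degree $d$ to weight $-d$. They are compatible with relabellings and with $G^I$, and they take the compositions to \eqref{eq:comp}.
\end{proposition}
\begin{proof}
\emph{Step 1: generators.} In a $(\mathbb P^1)^I$-bundle over $S^I$, the variety $X_I$ is the complement of the hypersurfaces $p_i=gp_j$, $p_i=z$, $\xi_i=0$ and $\xi_i=\infty$. Hence $\gr^W_{-1}H_1(X_I)=H^I$, and $W_{-2}H_1(X_I)$ is pure and spanned by meridians.

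Send $v_i$ to the corresponding element of $H^I$. Send $t_{ij}^g$, $r_i^z$, $f_i$ to the weight $-2$ classes of the logarithms of the meridians of $p_i=gp_j$, $p_i=z$, $\xi_i=0$. These classes do not change under conjugation. The meridian of $\xi_i=\infty$ has class $-f_i$. Since $\gr^W$ is exact, the abelianization of $\g_I$ is $\gr^WH_1(X_I)$. So these elements generate $\g_I$. The compatibility with relabellings and with $G^I$ is clear.

\emph{Step 2: relations.} The element $f_i$ is central because it comes from an action of $\C^\times$. For a hypersurface $D\subset S^I$ of the form $p_i=gp_j$ or $p_i=z$, write $t_D$ for the corresponding generator.

The meridian of $D$ is central in the fundamental group of a punctured tubular neighbourhood of the generic part of $D$. Hence $t_D$ commutes with the image of $H_1(D)$ in $H^I$. This gives the relations in (R1) and (R4) that involve an element $v$.

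Transversally to a generic point of a codimension two intersection $L$, the hypersurfaces form a pencil of lines in $\C^2$, because stabilizers can be linearized. In the complement of such a pencil, a suitably ordered product of the meridians is central. So $\sum_{D\supset L}t_D$ commutes with each of its terms. There are three kinds of $L$:
\begin{itemize}
\item intersections of two hypersurfaces with disjoint indices, at least one of them a diagonal;
\item the loci $p_i=gp_j=ghp_k$;
\item the loci $p_i=z$, $p_j=z'$.
\end{itemize}
They give the rest of (R1), the rest of (R4), and (R5).

Finally, let $\phi:\Sigma\to S^I$ be a map from a closed oriented surface, transverse to the hypersurfaces. Choose generic sections $\xi_i$ of $\phi_i^*TS$. After removing small discs from $\Sigma$ we get a map to $X_I$. Let $\alpha_a,\beta_a$ be standard generators of $\pi_1(\Sigma)$, with intersection number $\alpha_a\cdot\beta_a=1$. The product of their commutators is a product of conjugates of the boundary loops. In weight $-2$ this reads
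\begin{equation}\label{eq:surface}
\sum_a[\phi_*\alpha_a,\phi_*\beta_a]=\sum_D(\phi\cdot D)\,t_D+\sum_i\deg(\phi_i^*TS)\,f_i .
\end{equation}
Letting $p_i$ run through $S$, with the other points fixed, gives (R3). Letting $(p_i,p_j)$ run through a product of loops with classes $v,w$ gives (R2), since this torus has intersection number $\langle v,gw\rangle$ with $p_i=gp_j$.

\emph{Step 3: injectivity.} Let $\tf'_I=\tf^G_{Y,I}/(f_i)_{i\in I}$, and let $\g'_I$ be the analogue of $\g_I$ for configurations without tangent vectors. We show by induction on $|I|$ that $\tf'_I\to\g'_I$ is injective, hence bijective.

For the complement of a finite set in $S$, the weight graded Malcev Lie algebra is generated by $H$ and the meridians. The only relation is that $\sum_a[x^a,y^a]$ and the meridians add up to zero. If the set is non-empty, this holds because both Lie algebras are free on $\gr^WH_1$. If it is empty, this is Labute's theorem \cite{La}. This settles $|I|=1$.

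Let $|I|\geq2$ and $n\in I$. Forgetting $p_n$ is a fibration with aspherical base. The fibre $Y'$ is $Y$ minus $|I|-1$ orbits, and $\pi_1(Y')$ is free of rank at least two. So the Malcev Lie algebra $\mathfrak f$ of $Y'$ has trivial centre.

The fundamental group of the total space acts on $\pi_1(Y')$ by conjugation. On $H_1(Y')$ it fixes the meridians and acts trivially on the quotient $H$. Its action on $\mathfrak f$ is thus prounipotent, and factors through its own Malcev completion. It follows that the kernel of the map from $\mathfrak f$ to the Malcev Lie algebra of the total space is central, hence zero. By strictness, $\gr^W\mathfrak f\to\g'_I$ is injective.

Let $\mathfrak n\subset\tf'_I$ be the subalgebra generated by the $v_n$, $t_{nj}^g$ and $r_n^z$. By (R3) it is a quotient of $\gr^W\mathfrak f$. So it is isomorphic to $\gr^W\mathfrak f$, and it injects into $\g'_I$.

The subalgebra $\mathfrak n$ is an ideal. Indeed, the bracket of one of its generators with a generator not involving $n$ either vanishes by (R1), or is one of the following:
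\begin{itemize}
\item $[v_j,w_n]$, which lies in $\mathfrak n$ by (R2);
\item $[v_j,t_{nj}^g]$ or $[t_{jk}^h,t_{nj}^g]$, which lie in $\mathfrak n$ by (R4);
\item $[r_j^{z'},r_n^z]$ or $[r_j^{z'},t_{nj}^g]$, which lie in $\mathfrak n$ by (R5).
\end{itemize}
The quotient $\tf'_I/\mathfrak n$ is a quotient of $\tf'_{I-\{n\}}$. By induction it injects into $\g'_{I-\{n\}}$. Hence $\tf'_I\to\g'_I$ is injective.

It remains to see that the $f_i$ are linearly independent in $\g_I$. By deleting points we may assume $|I|=1$. The logarithm of the rotation spans the image of $H_1(\C^\times)=\Q(1)$, so it suffices to show that it is non-zero. If $Z\neq\emptyset$ or $S$ has genus one, the tangent bundle of $Y$ is topologically trivial and this is clear. Otherwise $\pi_1(T^\times S)$ is the central extension in which the product of the commutators $(\alpha_a,\beta_a)$ is the $\chi(S)$-th power of the rotation. This group maps to a rational Heisenberg group, and the rotation has non-trivial image.

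\emph{Step 4: compositions.} In weight $-1$, the map $\circ_k$ is induced by the partial diagonal of $S^I$. This gives the formula for $v_k$.

The image of a meridian is a loop whose points stay in a small ball of $S^{J\sqcup I-\{k\}}$. The fundamental group of the part of $X_{J\sqcup I-\{k\}}$ over this ball is generated by meridians, and their commutators have weight at most $-4$. So the class of the loop is given by its linking numbers with the hypersurfaces.
\begin{itemize}
\item When the cluster turns around $gp_j$, each $p_a$ does so once.
\item When $\xi_k$ rotates, each $\xi_a$ and each difference $p_a-p_b$ rotates once.
\item When the cluster turns around $z$, use a coordinate centred at $z$ in which $G_z$ is linear. Each $p_a$, and each $p_a-hp_b$ with $h\in G_z-\{1\}$, turns once around $0$. The differences $p_a-p_b$ do not turn.
\end{itemize}
This gives \eqref{eq:comp}. The remaining generators are immediate.
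\end{proof}

\section{Existence of associators}

\subsection{The associator of a splitting}

\begin{proposition}\label{prop:split}
Every $\sigma\in\Spl(\kk)$ determines, naturally in $\kk$, an associator $\varphi_\sigma\in\Ass_1(\kk)$ and a $(Y,G)$-associator extending it. In particular, $(Y,G)$-associators exist over $\Q$.
\end{proposition}
\begin{proof}
Apply $\sigma$ to all the completed path spaces of the $C_J$ and the $X_I$. By Theorem \ref{thm:HZ} and Proposition \ref{prop:mhs}, the resulting isomorphisms respect composition of paths, coproducts, and all structure maps. Taking grouplike elements and using Proposition \ref{prop:gr}, we get equivariant isomorphisms of operads and of modules that are the identity on objects.

If a loop is the image of the generator of $\pi_1(\C^\times)$ under a Hodge map, its logarithm spans a pure substructure of weight $-2$ or is zero. So $\sigma$ sends the logarithm to its class in $\gr^W_{-2}$. This applies to the following loops:
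\begin{itemize}
\item the full turn in $C_2=\C^\times$, so that $\mu=1$;
\item the rotation of $\xi_i$, by Lemma \ref{lem:types}(a) applied to the action map $\C^\times\times X_I\to X_I$;
\item the meridian of $z$, based at a corner of $T^\times Y$ over $z$, by Lemma \ref{lem:types}(b) applied to a fibre of the normal bundle.
\end{itemize}
In the last case, moving the base point back to $o$ conjugates the image. So the conditions of Definition \ref{def:ass} hold. The final claim follows from $\Spl(\Q)\neq\emptyset$.
\end{proof}

\subsection{Every associator with $\mu=1$ comes from a splitting}

\begin{proposition}\label{prop:onto}
The morphism $\Spl\to\Ass_1$, $\sigma\mapsto\varphi_\sigma$, has a section defined over $\Q$.
\end{proposition}
\begin{proof}
The group $U$ acts on the weight graded operad $\PaCD$ and fixes $t_{12}$. This gives a morphism $U\to\GRT_1$, along which $\sigma\mapsto\varphi_\sigma$ is equivariant. Since the grading normalizes $U$, the Lie algebra $\mathfrak u\subset\grt_1$ of the image is closed and graded.

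Consider the map
\[
C_3\longrightarrow\mathbb P^1-\{0,1,\infty\},\qquad(u_1,u_2,u_3)\longmapsto\frac{u_2-u_1}{u_3-u_1}.
\]
It satisfies Lemma \ref{lem:types}(a) at the corners $(12)3$ and $1(23)$, and sends them to the standard tangential base points at $0$ and $1$. So $\varphi_\sigma(x,y)$ is the image under $\sigma$ of the straight path from $0$ to $1$.

On this path space, $\sigma_{\rm Del}$ is given by the regularized iterated integrals of $du/(2\pi i\,u)$ and $du/(2\pi i(u-1))$; see \cite{De} or \cite[\S5]{DG}. Hence
\[
c_n(\varphi_{\sigma_{\rm Del}})=\pm\zeta(n)/(2\pi i)^n\qquad(n\geq2).
\]
For odd $n\geq3$ this number is not real. The complex conjugate of $\sigma_{\rm Del}$ is another point of $\Spl(\C)$. It differs from $\sigma_{\rm Del}$ by an element of $U(\C)$, and its associator has the conjugate coefficients. By \eqref{eq:add}, the additive character $c_n$ of $\GRT_1$ is therefore non-zero on the image of $U$, for every odd $n\geq3$.

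The differential of $c_n$ is homogeneous of degree $n$ and kills brackets. So $\mathfrak u$ contains, in each odd degree $n\geq3$, an element that is non-zero in the abelianization of $\grt_1$. By Theorem \ref{thm:DD}, $\mathfrak u=\grt_1$.

Choose a continuous linear section of $\mathrm{Lie}\,U\to\grt_1$. Through $\exp$ and $\log$ it gives a section of the morphism of schemes $U\to\GRT_1$. A point of $\Spl(\Q)$ trivializes both torsors, and yields the required section.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surf}}

Suppose that $\kappa$ exists. Send $v_i$ to $(\kappa v)_i$, and multiply the generators of degree two by $\mu$. This preserves (R1)--(R5), the action of $G^I$, and \eqref{eq:comp}. So it defines an automorphism of $\PaCD^G_Y(\kk)$ over the rescaling $t_{ij}\mapsto\mu t_{ij}$ of $\PaCD(\kk)$. By Propositions \ref{prop:split} and \ref{prop:onto}, the associator $(1,\varphi(x/\mu,y/\mu))$ extends. Composing with our automorphism extends $(\mu,\varphi)$.

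Conversely, let $\Xi$ extend $(\mu,\varphi)$. In arity one, pass to abelianizations modulo the rotation and the meridians of $Z$. Then $\Xi$ induces a $G$-equivariant automorphism $\kappa$ of $H\otimes\kk$.

In arity two, $\Xi$ is compatible with deletions. So it sends a loop of class $(v,w)\in H\oplus H$ to the exponential of $(\kappa v)_1+(\kappa w)_2$ plus terms of degree at least two. It is also compatible with insertion and with $G^2$. So it sends a meridian of $p_1=gp_2$ to a conjugate of $e^{\mu t_{12}^g}$. Apply $\Xi$ to the group relation underlying \eqref{eq:surface} for a product of two loops. In degree two we get
\[
\sum_g\langle\kappa v,g\kappa w\rangle\,t_{12}^g=\mu\sum_g\langle v,gw\rangle\,t_{12}^g .
\]
If $H=0$ there is nothing to prove. Otherwise the $t_{12}^g$ are linearly independent, by the presentation of $\mathfrak n\simeq\gr^W\mathfrak f$ in Step 3 of Proposition \ref{prop:gr}. The coefficient of $t_{12}^1$ then gives $\langle\kappa v,\kappa w\rangle=\mu\langle v,w\rangle$. \qed

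\section{Ellipsitomic associators}

\subsection{Extending Drinfeld associators}

Let $\Gamma=\Z/M\Z\times\Z/N\Z$ act by translations on an elliptic curve $E$, and take $Z=\emptyset$. The modules of \cite{CG} are the reduced and unframed versions of those in Section 2. The module $\PaB^\Gamma_{e\ell\ell}$ is the fundamental groupoid of the compactification of $\Conf(E,I,\Gamma)/E$, based at $(\Gamma^I/\Gamma)\times\Pa(I)$. The module $\PaCD^\Gamma_{e\ell\ell}(\kk)$ has the same objects and is built from
\[
\bar\tf^\Gamma_{1,I}=\tf^\Gamma_{E,I}\Big/\Big(f_i,\ \sum_ix_i,\ \sum_iy_i\Big).
\]
Here (R2) reads $[x_i,y_j]=\sum_\gamma t_{ij}^\gamma$ and $[x_i,x_j]=[y_i,y_j]=0$. The compositions are given by the first column of \eqref{eq:comp}.

An element of $\Ell^\Gamma(\kk)$ is a Drinfeld associator together with an equivariant isomorphism over it, from the completion of the first module to the second, that is the identity on objects. For trivial $\Gamma$ these are the elliptic associators \cite[Chapter 3]{CG}.

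\begin{proposition}\label{prop:ell}
The map $\Ell^\Gamma(\kk)\to\Ass(\kk)$ has a section natural in $\kk$.
\end{proposition}
\begin{proof}
For $I\neq\emptyset$ there is an algebraic isomorphism
\[
X_I\simeq\big(\Conf(E,I,\Gamma)/E\big)\times E\times(\C^\times)^I.
\]
By Proposition \ref{prop:gr}, the weight graded Malcev Lie algebra of the first factor is $\bar\tf^\Gamma_{1,I}$.

Let $u$ be a flat coordinate, and set all $\xi_i=\partial_u$. The $q_e$ alone then define corners of the first factor. The proof of Proposition \ref{prop:mhs} applies with the coordinates $s$ omitted, and Step 4 of Proposition \ref{prop:gr} gives the compositions. As in Proposition \ref{prop:split}, every $\sigma\in\Spl(\kk)$ thus gives an ellipsitomic associator over $\varphi_\sigma$.

Proposition \ref{prop:onto} now gives the section for $\mu=1$. For general $\mu$, compose with the automorphism $x_i\mapsto x_i$, $y_i\mapsto\mu y_i$, $t^\gamma_{ij}\mapsto\mu t^\gamma_{ij}$.
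\end{proof}

The proof shows $\Ell^\Gamma(\Q)\neq\emptyset$ without using Theorem \ref{thm:DD}.

\subsection{Change of level}

Set $\cG_I=\exp\hat{\bar\tf}^\Gamma_{1,I}(\kk)\rtimes(\Gamma^I/\Gamma)$. Write $t_{ij}=t_{ij}^0$, and write $\gamma_i$ for the element $\gamma\in\Gamma$ placed at $i$. Then $t_{ij}^\gamma=\Ad(\gamma_i)t_{ij}$. Composition with an identity arrow of $\PaCD$ gives the \emph{cabling maps} $\cG_I\to\cG_{J\sqcup I-\{k\}}$, with $\gamma_k\mapsto\prod_{a\in J}\gamma_a$. We allow $J=\emptyset$.

Let $\mathcal R^\Gamma(\kk)$ be the group of equivariant automorphisms of $\PaCD^\Gamma_{e\ell\ell}(\kk)$ that are the identity on objects and lie over the identity of $\PaCD(\kk)$. It acts simply transitively on each fibre of $\Ell^\Gamma(\kk)\to\Ass(\kk)$.

The arrows $1$ between trivially labelled objects come from the operad, as do the $t_{ij}$. So they are fixed by $\mathcal R^\Gamma(\kk)$. Passing to semi-direct products, an element of $\mathcal R^\Gamma(\kk)$ is the same as a family $\theta$ of continuous automorphisms of the $\cG_I$, $\kk$-linear on Lie algebras, such that:
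\begin{itemize}
\item $\theta$ induces the identity on $\Gamma^I/\Gamma$;
\item $\theta$ commutes with relabellings and cabling maps;
\item $\theta(t_{ij})=t_{ij}$.
\end{itemize}

Let $M'\mid M$ and $N'\mid N$, and let $\Gamma\to\Gamma'$, $\gamma\mapsto\bar\gamma$, be the reduction, with kernel $K$. Write $\cG'_I$ for the groups of level $\Gamma'$. The comparison morphism $\pi:\cG_I\to\cG'_I$ of \cite[\S5.1]{CG} is
\[
x_i\mapsto\tfrac M{M'}x_i,\qquad y_i\mapsto\tfrac N{N'}y_i,\qquad t_{ij}^\gamma\mapsto t_{ij}^{\bar\gamma},\qquad\gamma_i\mapsto\bar\gamma_i .
\]
An associator of level $\Gamma$ maps elliptic braids to the groups $\cG_I$. Composing with $\pi$ defines the map $\pi_*:\Ell^\Gamma(\kk)\to\Ell^{\Gamma'}(\kk)$ of \cite[\S5.4]{CG}. (The induced morphism of level $\Gamma'$ is onto. It is then bijective, because its source and target are finitely generated and are isomorphic by Proposition \ref{prop:ell}.) These maps are transitive in the level.

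\begin{proposition}[Transfer]\label{prop:transfer}
There is a group morphism $\mathcal R^{\Gamma'}(\kk)\to\mathcal R^\Gamma(\kk)$, $\theta'\mapsto\theta$, natural in $\kk$, such that $\pi\circ\theta=\theta'\circ\pi$.
\end{proposition}
\begin{proof}
Let $\tilde\cG_I=\exp\hat{\bar\tf}^{\Gamma'}_{1,I}(\kk)\rtimes(\Gamma^I/\Gamma)$. This is the fibre product of $\cG'_I$ and $\Gamma^I/\Gamma$ over $(\Gamma')^I/\Gamma'$. Extend $\theta'$ to it by the identity on the second factor. Then $\theta'(\delta_i)=\delta_i$ for $\delta\in K$.

In $\bar\tf^{\Gamma'}_{1,I}$ put $\tilde x_i=\frac M{M'}x_i$ and $\tilde y_i=\frac N{N'}y_i$. Define $\iota:\tilde\cG_I\to\cG_I$ by
\[
\tilde x_i\mapsto x_i,\qquad\tilde y_i\mapsto y_i,\qquad\gamma_i\mapsto\gamma_i,\qquad
t_{ij}^{\bar\gamma}\mapsto\frac1{|K|}\sum_{\delta\in K}t_{ij}^{\gamma+\delta}.
\]
Each relation of level $\Gamma'$ is sent to a linear combination of relations of level $\Gamma$, so $\iota$ is well defined. It commutes with relabellings and cabling maps, and $\pi\circ\iota$ is the projection $\tilde\cG_I\to\cG'_I$. We want to define $\theta$ by
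\[
\theta(x_i)=\iota\theta'(\tilde x_i),\quad\theta(y_i)=\iota\theta'(\tilde y_i),\quad
\theta(\gamma_i)=\iota\theta'(\gamma_i),\quad\theta(t_{ij})=t_{ij}.
\]

The group $\cG_I$ is presented by the Lie generators $x_i$, $y_i$, $t_{ij}=t_{ji}$ and the group generators $\gamma_i$, subject to:
\begin{itemize}
\item[(P1)] the $\gamma_i$ satisfy the relations of $\Gamma^I/\Gamma$ and commute with all $x_j,y_j$; moreover $[x_i,x_j]=[y_i,y_j]=0$ and $\sum_ix_i=\sum_iy_i=0$;
\item[(P2)] $t_{ij}$ commutes with $x_i+x_j$, $y_i+y_j$, $\gamma_i\gamma_j$, and with $x_k,y_k,\gamma_k$ for $k\neq i,j$;
\item[(P3)] the $t_{ij}$ satisfy the Kohno--Drinfeld relations;
\item[(P4)] $[x_i,y_j]=\sum_{\gamma\in\Gamma}\Ad(\gamma_i)t_{ij}$ for $i\neq j$.
\end{itemize}
Indeed, put $t_{ij}^\gamma=\Ad(\gamma_i)t_{ij}$. Then (R1) and (R4) are conjugates of (P2) and (P3). Relation (R2) is in (P1) and (P4), and (R3) follows from (P4) and $\sum_ix_i=0$.

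We check that $\theta$ respects these relations. The relations (P1) hold for $\tilde x_i,\tilde y_i,\gamma_i$ in $\tilde\cG_I$, and hence for their images under $\iota\theta'$. The relations (P3) are unaffected.

For (P2), each element required to commute with $t_{ij}$ is the image under $\iota$ of an element obtained by cabling one strand into $\{i,j\}$. Both $\theta'$ and $\iota$ commute with this cabling map. So the image under $\theta$ is again obtained by this cabling, and therefore commutes with $t_{ij}$.

For (P4), note that $|K|=MN/M'N'$, so that $[\tilde x_i,\tilde y_j]=\sum_{\gamma\in\Gamma}\Ad(\gamma_i)t_{ij}$ in $\tilde\cG_I$. Apply $\iota\theta'$, using $\theta'(t_{ij})=t_{ij}$ and $\theta(\delta_i)=\delta_i$ for $\delta\in K$:
\[
[\theta x_i,\theta y_j]=\frac1{|K|}\sum_{\gamma\in\Gamma}\sum_{\delta\in K}\Ad\big(\theta(\gamma_i)\delta_i\big)t_{ij}
=\sum_{\gamma\in\Gamma}\Ad\big(\theta(\gamma_i)\big)t_{ij}.
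\]

Thus $\theta$ is an endomorphism of $\cG_I$ over $\Gamma^I/\Gamma$. It fixes $\iota(t_{ij})=|K|^{-1}\sum_{\delta\in K}\Ad(\delta_i)t_{ij}$, so $\theta\iota=\iota\theta'$. The group $\cG_I$ is generated by the image of $\iota$ and by the $t_{ij}$. On these generators one sees that $\theta$ commutes with relabellings and cabling maps, that $\pi\theta=\theta'\pi$, and that $\theta'\mapsto\theta$ preserves composition and the identity. In particular $\theta$ is invertible.
\end{proof}

\begin{theorem}\label{thm:ell}
For every $\Q$-algebra $\kk$, the maps $\Ell^\Gamma(\kk)\to\Ell^{\Gamma'}(\kk)\to\Ass(\kk)$ have sections natural in $\kk$. Every element of $\Ell^\Gamma(\kk)$ lifts to the inverse limit of these sets over all levels.
\end{theorem}
\begin{proof}
For the second map this is Proposition \ref{prop:ell}. Let $e'\in\Ell^{\Gamma'}(\kk)$ lie over $(\mu,\varphi)$, and let $e\in\Ell^\Gamma(\kk)$ be the extension of $(\mu,\varphi)$ given by that proposition. Then $e'=\theta'\circ\pi_*(e)$ for a unique $\theta'\in\mathcal R^{\Gamma'}(\kk)$. If $\theta$ is its transfer, then $\pi_*(\theta\circ e)=e'$. Every step is natural in $\kk$.

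For the last claim, lift successively along the levels $(m!\,M,m!\,N)$, which are cofinal for divisibility.
\end{proof}

\section{Concluding remarks and outlook}

The maps $\pi_*$ are morphisms of bitorsors \cite[\S5.4]{CG}. So Theorem \ref{thm:ell} also shows that the ellipsitomic Grothendieck--Teichm\"uller group surjects onto those of lower level, in particular onto Enriquez's elliptic group.

Theorem \ref{thm:DD} enters only through Proposition \ref{prop:onto}, and it seems hard to avoid. Hirose \cite{Hi} showed that the level two cyclotomic Grothendieck--Teichm\"uller group is motivic. In view of \cite{Br}, the surjectivity of its prounipotent part onto $\GRT_1$ is equivalent to the Deligne--Drinfeld conjecture.

Our associators depend on the choice of a splitting, and we do not obtain closed formulas for them. We have also proved the lifting from one level to another only for the torus. For general $(Y,G)$ and a normal subgroup $K\subset G$, we leave open which associators of $(Y/K,G/K)$ lift. The transfer $\iota$ no longer respects (R3) when $S$ has larger genus than $S/K$.

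\end{document}
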